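\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Order, Base Size, and Fixity]{Bounds for Arbitrary Finite Permutation Groups: Order, Base Size, and Fixity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a logarithmic factor in the exponent, how large a permutation group of degree $n$ can be if its nontrivial elements fix at most $f\leq n/2$ points. No primitivity or transitivity is assumed. The classical bounds are $f+1$ for the base size and $n^{f+1}$ for the order. We show that the correct parameter is $f^2/n$. If $f\geq\sqrt{n\log n}$, then the base size is $O(f^2/n)$ and the order is at most $(n/f)^{O(f^2/n)}$, and there are examples of order at least $2^{f^2/64n}$. If $f\leq\sqrt n$, then the base size is $O(\log\log n)$, and it is bounded if the group is semiprimitive. The proofs rest on a reduction to the Fitting subgroup.
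\end{abstract}

\maketitle
\begin{center}{\sc\tiny MSC 2020 Classification: 20B05, 20B35, 20D15, 94B65}\end{center}

\section{Introduction}

Since the work of Jordan and Bochert, it has been a guiding principle that a permutation group whose nontrivial elements all move many points must be small. For primitive groups the subject is highly developed \cite{Babai,LS,GMag,SS}. Morgan, Praeger and Rosa \cite{MPR} extended the basic bounds on order, base size and minimal degree to \emph{semiprimitive} groups, the transitive groups in which every intransitive normal subgroup is semiregular. Here we ask what can be said with no hypothesis on the normal structure, given only a bound on the number of fixed points.

We use the following notation throughout.
\begin{enumerate}
\item $\Omega$ is a set of size $n\geq4$, and $G$ is a subgroup of the symmetric group $S_\Omega$.
\item $b(G)$ is the \emph{base size} of $G$, the least size of a subset of $\Omega$ with trivial pointwise stabiliser.
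\item $F(G)$ is the Fitting subgroup of $G$, and logarithms are to base $2$.
\end{enumerate}

\subsection{Fixity}

\begin{definition}
A permutation group has \emph{fixity at most $f$} if each of its nontrivial elements fixes at most $f$ points. Equivalently, its \emph{minimal degree} is at least $n-f$.
\end{definition}

If $G$ has fixity at most $f$, then any set of more than $f$ points is a base. This gives the classical estimates
\[
b(G)\leq f+1,\qquad |G|\leq n^{f+1}.
\]
Kempe, Pyber and Shalev \cite{KPS} proved that a group of minimal degree $m$ has order at most $n^{10n/m}$ if $m\leq\log n$, and at most $2^{10n}$ if $m\geq \log n$. Theirs is the closest earlier result, and it deals with large fixity. At the other extreme, groups of very small fixity are studied by local methods; see \cite{BHMMW} for fixity $4$. For the range in between, we know of no general bound for arbitrary groups that is substantially better than these. This range is the subject of the paper.

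\subsection{Bounds}

Our main result is the following. A group of fixity less than $\sqrt n$ is covered by taking $f=\sqrt n$.

\begin{theorem}\label{bounds}
There is an absolute constant $c$ with the following property. Let $G$ be a permutation group of degree $n$ and fixity at most $f$, where $\sqrt n\leq f\leq n/2$, and put
\[
\kappa:=\min\left\{\frac{f^2}{n}+\log n,\ \frac{f^2}{n}\log\log n\right\}.
\]
Then $b(G)\leq c\kappa$ and $|G|\leq(n/f)^{c\kappa}$. In particular, the following hold.
\begin{enumerate}
\item If $f\geq\sqrt{n\log n}$, then $b(G)\leq 2cf^2/n$ and $|G|\leq(n/f)^{2cf^2/n}$.
\item If $f=\sqrt n$, then $b(G)\leq c\log\log n$ and $|G|\leq n^{c\log\log n}$.
\end{enumerate}
\end{theorem}

For instance, fixity at most $n^{2/3}$ forces a base of size $O(n^{1/3})$. Part (2) was known in a special case. A nontrivial collineation of a projective plane with $n$ points fixes $O(\sqrt n)$ of them, and Miller \cite{Miller} used subplanes to obtain the bound $n^{O(\log\log n)}$ for the collineation group. By Theorem \ref{bounds}, the fixed point count alone implies this.

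The improvement on the classical estimates is a feature of groups. A random permutation agrees with a given one in more than $f$ places with probability at most $1/(f+1)!$, for integral $f$. So a greedy choice yields a \emph{set} of $(f+1)!$ permutations, any two of which agree in at most $f$ places.

The parameter $f^2/n$ and the threshold $\sqrt n$ are both correct.

\begin{theorem}\label{lower}
The following hold.
\begin{enumerate}
\item Whenever $\sqrt n\leq f\leq n/2$, there is an abelian permutation group of degree $n$, fixity at most $f$, and order at least $2^{f^2/64n}$.
\item If $n$ is the square of a prime power and $1\leq d\leq\sqrt n/2$ is an integer, then there is a transitive metabelian group of degree $n$, fixity at most $d\sqrt n$, order $n^{(d+2)/2}$, and base size greater than $d$.
\end{enumerate}
\end{theorem}

Let $M(n,f)$ be the largest order of a permutation group of degree $n$ and fixity at most $f$.

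\begin{corollary}\label{exponent}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item For fixed $0\leq\alpha<1$, we have $\log M(n,n^\alpha)=n^{\max\{0,\,2\alpha-1\}+o(1)}$.
\item For fixed $0<\varepsilon\leq1/2$, we eventually have
\[
\varepsilon^2n/64\ \leq\ \log M(n,\varepsilon n)\ \leq\ 2c\,\varepsilon^2\log(1/\varepsilon)\,n.
\]
\end{enumerate}
\end{corollary}

Two gaps remain. The upper and lower bounds for $\log M(n,f)$ differ by a factor $\log(n/f)$. For abelian groups, closing this gap is a problem about codes of large distance. Also, we have not been able to decide whether the factor $\log\log n$ in Theorem \ref{bounds}(2) is needed.

\subsection{Reduction}

We deduce Theorem \ref{bounds} from the next result, which shows that only the Fitting subgroup can make the base size exceed a constant multiple of $f^2/n$.

\begin{theorem}\label{reduction}
There is an absolute constant $c'$ with the following property. Let $G$ be a permutation group of degree $n$ and fixity at most $f$, where $\sqrt n\leq f\leq n/2$, and put $k:=f^2/n+b(F(G))$. Then $b(G)\leq c'k$ and $|G|\leq(n/f)^{c'k}$.
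\end{theorem}

This removes the factor $\log\log n$ for many groups.

\begin{corollary}\label{semiprim}
Let $G$, $n$ and $f$ be as in Theorem \ref{reduction}.
\begin{enumerate}
\item If $F(G)$ has derived length at most $d$, then $b(G)\leq c'(3d+1)f^2/n$.
\item If $G$ is semiprimitive, then $b(G)\leq2c'f^2/n$.
\end{enumerate}
So if the fixity is $O(\sqrt n)$, and either $G$ is semiprimitive or $d$ is bounded, then the base size is bounded and the order is polynomial in $n$.
\end{corollary}

The proof of Theorem \ref{reduction} uses the Classification of Finite Simple Groups (CFSG). For soluble groups it does not, and it gives explicit constants (Lemma \ref{radical}).

\section{Preliminaries}

In this section we state the results that we quote, and prove a lemma on subnormal subgroups and two counting lemmas.

\subsection{Results from the Literature}

\begin{theorem}\label{known}
The following hold.
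\begin{enumerate}
\item A nilpotent permutation group of degree $t$ has order at most $2^{t}$.
\item A finite soluble group $R$ satisfies $|R|\leq|F(R)|^{13/4}$.
\item A permutation group of degree $t$ in which every nontrivial element moves at least $\log t$ points has order at most $2^{10t}$.
\item A primitive group of degree $t\geq2$ has composition length at most $\frac83\log t$.
\item There is a constant $c_0$ such that every nonabelian finite simple group $T$, other than $A_u$ with $u\geq7$, has an abelian subgroup $A$ with $|\Aut(T)|\leq|A|^{c_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1), (3) and (4) are in \cite{Dixon}, \cite[Theorem A]{KPS} and \cite{GPRV}, respectively.

For (2), the group $R/F(R)$ acts faithfully and completely reducibly on $F(R)/\Phi(R)$ by a theorem of Gasch\"utz. Hence $|R:F(R)|\leq|F(R)|^{9/4}$ by the theorem of P\'alfy \cite{Palfy} and Wolf \cite{Wolf}.

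Part (5) is a standard consequence of CFSG; see \cite{Wilson} for the groups concerned. Since $T$ is $2$-generated, $|\Aut(T)|\leq|T|^2$. We may ignore finitely many groups, so let $T$ be of Lie type, of untwisted rank $\ell$ over $\mathbb F_Q$. Then $|T|=Q^{O(\ell^2)}$. If $\ell\leq8$, the centre of a suitable root subgroup has order at least $Q$. If $\ell>8$, then $T$ is classical and contains a central quotient of $\mathrm{SL}_j(Q)$ for some $j\geq\ell/2$. This has an abelian unipotent subgroup of order $Q^{\lfloor j^2/4\rfloor}$.
\end{proof}

\subsection{Structure Theory}

If $R\trianglelefteq E$, then a \emph{supplement} to $R$ is a subgroup $X$ with $XR=E$. The following fact belongs to Wielandt's theory of subnormal subgroups \cite{Wielandt}.

\begin{lemma}\label{supplement}
Let $E$ be a finite group and $R$ a normal subgroup with $E/R$ perfect. An intersection of subnormal supplements to $R$ is a subnormal supplement to $R$.
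\end{lemma}

\begin{proof}
It suffices to treat two such subgroups, say $A=A_a\trianglelefteq\dots\trianglelefteq A_0=E$ and $B=B_b\trianglelefteq\dots\trianglelefteq B_0=E$. We show by induction on $i+j$ that $A_i\cap B_j$ is a supplement. This is clear if $i=0$ or $j=0$. Otherwise $X:=A_i\cap B_{j-1}$ and $Y:=A_{i-1}\cap B_j$ are supplements, and both are normal in $A_{i-1}\cap B_{j-1}$. As $E/R$ is perfect, $[X,Y]$ is a supplement, and $[X,Y]\leq X\cap Y=A_i\cap B_j$.
\end{proof}

\subsection{Counting Lemmas}\label{notation}

From here on, except in Section \ref{examples}, we assume that $G\leq S_\Omega$ has fixity at most $f$, where $f$ is a real number with $\sqrt n\leq f\leq n/2$. Every subgroup of $G$ inherits this hypothesis. We put
\[
q:=n/f,\qquad\lambda:=f^2/n,
\]
so that
\[
2\leq q\leq\sqrt n,\qquad\lambda\geq1,\qquad f=\lambda q,\qquad n=\lambda q^2.
\]
We often use the following remark. If $N\leq H\leq G$, and $H_1$ is the pointwise stabiliser in $H$ of a smallest base for $N$, then $H_1\cap N=1$ and $b(H)\leq b(N)+b(H_1)$.

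The first lemma is the familiar random base argument, as in \cite{Babai}.

\begin{lemma}\label{avoid}
Let $X\subseteq G\setminus\{1\}$ and let $x>0$ be such that $|X|<q^x$. Then there is a set of at most $\lceil x\rceil$ points whose pointwise stabiliser contains no element of $X$. In particular, if $H\leq G$ and $|H|\leq q^x$, then $b(H)\leq\lceil x\rceil$.
\end{lemma}

\begin{proof}
Choose $\lceil x\rceil$ points independently and uniformly at random. An element of $X$ fixes them all with probability at most $q^{-x}$. So the expected number of elements of $X$ that do so is less than $1$.
\end{proof}

The second lemma is the source of the parameter $f^2/n$.

\begin{lemma}\label{centraliser}
If $Y\leq G$ and $|Y|\geq q$, then $b(C_G(Y))\leq3\lambda$. Moreover, every abelian subgroup $A$ of $G$ satisfies $b(A)\leq3\lambda$.
\end{lemma}

\begin{proof}
By the orbit-counting lemma, the number $o$ of $Y$-orbits satisfies
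\[
o\leq \frac{n}{|Y|}+f\leq2f.
\]
Let $j:=\min\{o,\lfloor2\lambda\rfloor+1\}\leq3\lambda$, and let $\Delta$ be the union of the $j$ largest $Y$-orbits. If $j=o$, then $|\Delta|=n>f$. Otherwise
\[
|\Delta|\geq\frac{jn}{o}>\frac{2\lambda n}{2f}=f.
\]
Choose one point from each of these $j$ orbits. An element of $C_G(Y)$ that fixes the chosen points fixes $\Delta$ pointwise, and so is trivial.

If $A$ is abelian and $|A|\geq q$, take $Y=A$. If $|A|<q$, then $b(A)\leq1$ by Lemma \ref{avoid}.
\end{proof}

\section{Reduction}

In this section we prove Theorem \ref{reduction}. We keep the notation of Section \ref{notation} and add the following:
\begin{enumerate}
\item $k:=\lambda+b(F(G))$, so that $k\geq\lambda\geq1$;
\item $R$ is the soluble radical of $G$;
\item $S/R=T_1\times\dots\times T_r$ is the socle of $G/R$, where the $T_i$ are nonabelian simple groups.
\end{enumerate}
All implied constants are absolute.

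\subsection{The Soluble Radical}

Lemma \ref{avoid} turns a bound on order into a bound on base size, at the rate of a factor $q$ per point. The obvious converse, $|H|\leq n^{b(H)}$, costs a factor $n$ per point, which is too much when $q$ is small. For nilpotent groups we can reduce the cost to $q^2$.

\begin{lemma}\label{nilorder}
If $N\leq G$ is nilpotent, then $|N|\leq q^{4\lambda+2b(N)}$.
\end{lemma}

\begin{proof}
In each $N$-orbit of length greater than $q^2$, choose a block for $N$ that is minimal subject to having more than $q^2$ points. Let $\mathcal B$ be the set of all images of these blocks under $N$. The members of $\mathcal B$ are pairwise disjoint, so $|\mathcal B|\leq n/q^2=\lambda$. By Theorem \ref{known}(1), the kernel $N_0$ of the action of $N$ on $\mathcal B$ has index at most $2^\lambda$.

Choose one point from each $B\in\mathcal B$, and let $N_1$ be the pointwise stabiliser of these points in $N_0$. Since $x\leq2^x$ for all $x>0$,
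\[
|N_0:N_1|\leq\prod_{B\in\mathcal B}|B|\leq\prod_{B\in\mathcal B}q^2\,2^{|B|/q^2}\leq q^{2\lambda}2^\lambda.
\]
As $q\geq2$, it follows that $|N:N_1|\leq q^{4\lambda}$.

We claim that every $N_1$-orbit has length at most $q^2$. This is clear outside $\bigcup\mathcal B$. Let $B\in\mathcal B$, and let $B'$ be maximal among the blocks for $N$ that are properly contained in $B$. Then $|B'|\leq q^2$ by the minimality of $B$. The setwise stabiliser $N_B$ acts primitively on the set of images of $B'$ inside $B$. A primitive nilpotent group is regular of prime order. Since $N_1$ fixes a point of $B$, it stabilises one of these images, and therefore all of them. This proves the claim.

Hence $|N_1|\leq q^{2b(N_1)}\leq q^{2b(N)}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{radical}
The following hold.
\begin{enumerate}
\item $|R|\leq q^{13k}$ and $b(R)\leq14k$.
\item Every abelian subgroup of $G/R$ has order at most $q^{38k}$.
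\end{enumerate}
\end{lemma}

\begin{proof}
We have $F(R)=F(G)$, and $|F(G)|\leq q^{4k}$ by Lemma \ref{nilorder}. Part (1) now follows from Theorem \ref{known}(2) and Lemma \ref{avoid}.

Let $E/R$ be abelian, and let $N$ be a minimal supplement to $R$ in $E$. Then $N\cap R\leq\Phi(N)$, so $N/\Phi(N)$ is abelian and $N$ is nilpotent. The pointwise stabiliser in $N$ of a base for $R$ embeds in $E/R$, and so is abelian. By Lemma \ref{centraliser}, $b(N)\leq14k+3\lambda\leq17k$. By Lemma \ref{nilorder}, $|E/R|\leq|N|\leq q^{38k}$.
\end{proof}

\subsection{The Socle of $G/R$}

The next lemma uses only that $f\leq n/2$. The bound on element orders in part (1) is an argument of Babai and Seress \cite{BS}.

\begin{lemma}\label{socle}
The following hold.
\begin{enumerate}
\item If $T_i\cong A_u$, then $u=O((\log n)^3)$.
\item $r\leq6\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g\in G$, and let $p^e>1$ be the full power of a prime $p$ dividing $|g|$. The nontrivial element $g^{|g|/p}$ moves at least $n/2$ points, and each of them lies in a cycle of $g$ whose length is divisible by $p^e$. Consider the product, over all $\omega\in\Omega$, of the length of the cycle of $g$ through $\omega$. It is at most $n^n$, and by the previous sentence it is at least $|g|^{n/2}$. Thus $|g|\leq n^2$.

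So every element of $A_u$ has order at most $n^2$. The first $j$ odd primes have sum $O(j^3)$ and product at least $3^j$. If this sum is at most $u$, then $A_u$ has an element whose order is this product. Taking $j=\lceil2\log n\rceil$ gives (1).

(2) We first establish the following.

\smallskip
\noindent\underline{Claim:} For each $\omega\in\Omega$ there is a subnormal subgroup $D_\omega$ of $S$ that fixes $\omega$, such that $D_\omega R/R$ contains all but at most $\frac83\log n$ of the groups $T_i$.

\smallskip
\noindent\underline{Proof:}
Take an unrefinable chain of blocks for $S$,
\[
\omega^S=B_0\supset B_1\supset\dots\supset B_h=\{\omega\}.
\]
Let $H_j$ be the setwise stabiliser of $B_j$ in $S$. Then $H_{j-1}$ induces a primitive group $P_j$, of degree $n_j$ say, on the set of images of $B_j$ inside $B_{j-1}$. We have $\prod_jn_j\leq n$.

Put $D_0:=S$, and let $D_j$ be the intersection of $D_{j-1}$ with the kernel of $H_{j-1}\to P_j$. If $D_{j-1}\trianglelefteq H_{j-1}$, then $D_j\trianglelefteq H_{j-1}$ and $D_j\leq H_j$. So by induction $D_j\trianglelefteq H_j$ for all $j$, and $D_{j-1}/D_j$ is isomorphic to a normal subgroup of $P_j$.

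The group $D_\omega:=D_h$ is subnormal in $S$ and fixes $\omega$. By Theorem \ref{known}(4), a composition series from $D_\omega$ to $S$ has length at most $\frac83\sum_j\log n_j\leq\frac83\log n$. The subnormal subgroup $D_\omega R/R$ of $T_1\times\dots\times T_r$ is the product of some of the $T_i$, and the claim follows. \hfill$\blacksquare$

\smallskip
Fix $i$, let $E_i/R=T_i$, and let $\Sigma_i:=\{\omega\in\Omega\mid E_i\leq D_\omega R\}$. For $\omega\in\Sigma_i$, Dedekind's law shows that $D_\omega\cap E_i$ is a subnormal supplement to $R$ in $E_i$. By Lemma \ref{supplement}, the intersection of these subgroups is a supplement, and so is nontrivial. It fixes $\Sigma_i$ pointwise, and hence $|\Sigma_i|\leq f\leq n/2$. Counting the pairs $(i,\omega)$ with $\omega\notin\Sigma_i$, we obtain $rn/2\leq\frac83n\log n$.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

By Lemma \ref{radical}(1) we may assume that $G\neq R$. Let $I$ be the set of indices $i$ for which $T_i\cong A_{u_i}$ with $u_i\geq7$. Let $\Gamma$ be the set consisting of the following subgroups of $G/R$:
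\begin{enumerate}
\item the $u_i$ subgroups of index $u_i$ in $T_i$, for each $i\in I$;
\item the group $T_i$, for each $i\notin I$.
\end{enumerate}
The group $G$ acts on $\Gamma$ by conjugation. Let $K$ be the kernel, and let $t:=|\Gamma|$.

\smallskip
\noindent\underline{Claim 1:} $t\leq114k\log q$ and $|K|\leq q^{O(k)}$.

\smallskip
\noindent\underline{Proof:}
For $i\in I$, let $Z_i\leq T_i$ be generated by $\lfloor u_i/3\rfloor$ disjoint $3$-cycles, so that $|Z_i|\geq2^{u_i/3}$. For $i\notin I$, let $Z_i\leq T_i$ be the abelian subgroup given by Theorem \ref{known}(5). The group $Z:=\prod_iZ_i$ is abelian, so $|Z|\leq q^{38k}$ by Lemma \ref{radical}(2). Hence $t\leq3\log|Z|\leq114k\log q$.

The group $K$ normalises every $T_i$. It centralises $T_i$ for $i\in I$, because $\Aut(A_u)=S_u$ for $u\geq7$. The socle of $G/R$ has trivial centraliser, so $K/R$ embeds in $\prod_{i\notin I}\Aut(T_i)$. Thus $|K|\leq|R||Z|^{c_0}\leq q^{(13+38c_0)k}$. \hfill$\blacksquare$

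\smallskip
\noindent\underline{Claim 2:} $b(G)=O(k)$.

\smallskip
\noindent\underline{Proof:}
Put $j:=\lfloor\log t\rfloor$, and let $X$ be the set of nontrivial elements of $G$ that move at most $j$ members of $\Gamma$. The number of permutations of $\Gamma$ moving at most $j$ members is at most
\[
\binom tj\,j!\leq2^{(\log t)^2}\leq4^t.
\]
So $|X|<4^t|K|\leq q^{O(k)}$ by Claim 1. By Lemma \ref{avoid}, there is a set of $O(k)$ points of $\Omega$ whose pointwise stabiliser $H$ contains no element of $X$.

Now $H$ acts faithfully on $\Gamma$, and each of its nontrivial elements moves more than $\log t$ members of $\Gamma$. By Theorem \ref{known}(3), $|H|\leq2^{10t}\leq q^{O(k)}$. A second application of Lemma \ref{avoid} gives $b(H)=O(k)$, and hence $b(G)=O(k)$. \hfill$\blacksquare$

\smallskip
It remains to bound the order. If $q\geq n^{1/4}$, then
\[
|G|\leq n^{b(G)}\leq q^{4b(G)}\leq q^{O(k)}.
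\]
If $q<n^{1/4}$, then $k\geq\lambda>\sqrt n$. Lemma \ref{socle} gives $t=O((\log n)^4)$, so
\[
|G:K|\leq t!\leq2^{O(\sqrt n)}\leq q^{O(k)}.
\]
With Claim 1, this gives $|G|\leq q^{O(k)}$. \qed

\section{Examples}\label{examples}

The two constructions below prove Theorem \ref{lower}. The first is the random coding argument of Gilbert and Varshamov, and the second uses Reed--Solomon codes; see \cite{MS} for both.

\begin{example}
Let $\sqrt n\leq f\leq n/2$, and put $q=n/f$ and $\lambda=f^2/n$. If $\lambda<64$, then a regular cyclic group satisfies Theorem \ref{lower}(1). So suppose that $\lambda\geq64$. Let $Q$ be a power of $2$ with $16q\leq Q<32q$, and note that $Q\leq f/2$. Put
\[
\ell:=\lfloor n/Q\rfloor,\qquad z:=\lfloor f/2Q\rfloor+1.
\]
Choose an $\mathbb F_2$-linear map $\phi:\mathbb F_2^z\to\mathbb F_Q^\ell$ uniformly at random. For $v\neq0$, the probability that $\phi(v)$ has at least $z$ zero coordinates is at most
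\[
\binom\ell zQ^{-z}\leq\left(\frac{e\ell}{zQ}\right)^z\leq\left(\frac{2eq}{Q}\right)^z<2^{-z}.
\]
So $\phi$ can be chosen such that, for every $v\neq0$, the vector $\phi(v)$ has at most $z-1$ zero coordinates.

Let $\mathbb F_2^z$ act on $\ell$ disjoint copies of $\mathbb F_Q$, with $v$ translating the $i$th copy by $\phi(v)_i$. Add fewer than $Q$ fixed points to make the degree $n$. Each $v\neq0$ then fixes at most $(z-1)Q+Q\leq f$ points. In particular the action is faithful. The group has order $2^z$, and $z>f/64q=\lambda/64$.
\end{example}

\begin{example}
Let $Q$ be a prime power, let $n=Q^2$, and let $1\leq d\leq Q/2$. Let $G$ consist of the permutations
\[
(x,y)\mapsto(x+a,\ y+h(x))
\]
of $\mathbb F_Q^2$, where $a\in\mathbb F_Q$ and $h$ is a polynomial of degree at most $d$. This is a transitive metabelian group of order $Q^{d+2}=n^{(d+2)/2}$.

An element with $a\neq0$ has no fixed points. An element with $a=0$ and $h\neq0$ has $Q$ fixed points for each root of $h$. So $G$ has fixity at most $d\sqrt n$. Some nonzero $h$ vanishes at the first coordinates of any $d$ given points, and hence $b(G)>d$.
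\end{example}

\section{Bounds}

We now prove Theorem \ref{bounds} and Corollaries \ref{exponent} and \ref{semiprim}. By Theorem \ref{reduction}, what remains is to bound the base size of a nilpotent group. In the notation of Section \ref{notation} we have $\kappa=\min\{\lambda+\log n,\ \lambda\log\log n\}\geq\lambda$.

\subsection{Nilpotent Groups}

\begin{lemma}\label{derived}
If $H\leq G$ is soluble of derived length at most $d$, then $b(H)\leq3d\lambda$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. For $d\geq1$, the abelian group $H^{(d-1)}$ has a base of size at most $3\lambda$, by Lemma \ref{centraliser}. The pointwise stabiliser of this base in $H$ embeds in $H/H^{(d-1)}$, so it has derived length at most $d-1$. The result follows by induction.
\end{proof}

\begin{theorem}\label{nilbase}
If $N\leq G$ is nilpotent, then $b(N)\leq9\kappa$.
\end{theorem}

\begin{proof}
If $|N|<q$, then $b(N)\leq1$ by Lemma \ref{avoid}. If a prime $p\geq q$ divides $|N|$, then $N$ has a central subgroup of order $p$, and $b(N)\leq3\lambda$ by Lemma \ref{centraliser}. We may therefore assume that $|N|\geq q$ and that every chief factor of $N$ has prime order less than $q$.

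A chief series of $N$ then has a term $Y$ with $q\leq|Y|<q^2\leq n$. Let $\ell$ be the number of factors of the series below $Y$, so that $1\leq\ell\leq\log n$. By Lemma \ref{centraliser}, $C_G(Y)$ has a base of size at most $3\lambda$. Let $H$ be the pointwise stabiliser of this base in $N$. Then $H$ acts faithfully on $Y$ by conjugation, and
\[
b(N)\leq3\lambda+b(H).
\]
We bound $b(H)$ in two ways.

First, $Y$ can be generated by $\ell$ elements, so $|H|\leq|Y|^\ell\leq q^{2\ell}$. Lemma \ref{avoid} gives $b(H)\leq2\ell\leq2\log n$. Hence $b(N)\leq3(\lambda+\log n)$.

Second, the chief factors of $N$ are central, so $Y$ lies in the $\ell$th term of the upper central series of $N$. It is therefore centralised by the $\ell$th term $\gamma_\ell(N)$ of the lower central series. Thus $\gamma_\ell(H)=1$. Since $H^{(d)}\leq\gamma_{2^d}(H)$ for all $d$, the derived length of $H$ is at most $\lceil\log\ell\rceil\leq1+\log\log n$. By Lemma \ref{derived},
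\[
b(N)\leq3\lambda(2+\log\log n)\leq9\lambda\log\log n.\qedhere
\]
\end{proof}

\subsection{Order and Base Size}

\begin{proof}[Proof of Theorem \ref{bounds}]
By Theorem \ref{nilbase}, $\lambda+b(F(G))\leq10\kappa$. The result follows from Theorem \ref{reduction}, with $c=10c'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
If $\alpha\leq1/2$, then a regular group and Theorem \ref{bounds}(2) give
\[
\log n\leq\log M(n,n^\alpha)\leq c\log n\log\log n.
\]
Suppose that $f=n^\alpha$ with $1/2<\alpha<1$, or that $f=\varepsilon n$. Then $\sqrt{n\log n}\leq f\leq n/2$ for large $n$. By Theorems \ref{lower}(1) and \ref{bounds}(1),
\[
\frac{f^2}{64n}\leq\log M(n,f)\leq2c\,\frac{f^2}{n}\log\frac nf.\qedhere
\]
\end{proof}

\subsection{Semiprimitive Groups}

\begin{proof}[Proof of Corollary \ref{semiprim}]
Part (1) follows from Lemma \ref{derived} and Theorem \ref{reduction}.

For part (2) it suffices to show that $F:=F(G)$ is semiregular, since then $b(F)\leq1\leq\lambda$. This is known (see \cite{BM}), and the argument is short. It holds by definition if $F$ is intransitive, so suppose that $F$ is transitive.

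Let $N$ be the subgroup generated by the stabilisers $F_\omega$ for $\omega\in\Omega$. Then $N\trianglelefteq G$. As $F$ is transitive, $N$ is the normal closure in $F$ of the proper subgroup $F_\omega$. As $F$ is nilpotent, $N<F$. Since $N$ contains $F_\omega$, it is intransitive, and therefore semiregular. Hence $F_\omega=1$.
\end{proof}

\end{document}
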